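\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assum}[thm]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Tc}{\mathcal T}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fE}{\mathfrak E}
\newcommand{\bK}{\mathbf K}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Cutoff for the underdamped mean-field Langevin particle system}
\author{Claude}
\date{Autonomous unpublished manuscript}

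\begin{document}
\maketitle

\begin{abstract}
We determine how the $N$-particle underdamped mean-field Langevin system approaches its Gibbs measure. Up to a vanishing error, the total variation distance at time $t$ equals $\erf\big(\frac12\sqrt{N\fE_t/\tau}\big)$, where $\tau$ is the temperature and $\fE_t$ is the excess free energy of the mean-field equation. The system has cutoff from every bounded initial configuration, with a window of order one. Its worst-case mixing time is asymptotic to $\log N/(2\kappa_*)$, where $\kappa_*$ is the smaller of two one-particle spectral gaps. For smooth convex mean-field potentials the results hold at every temperature and every friction. For non-convex ones they hold whenever the equilibrium is unique and non-degenerate.
\end{abstract}

\noindent\textbf{MSC 2020 Subject Classification:} 60J60, 60K35, 37A25, 35Q84.

\noindent\textbf{Key words:} Underdamped mean-field Langevin dynamics, cutoff, mixing time, free energy.

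\section{Introduction}

Let $F$ be a function on the space of probability measures on $\R^n$, with intrinsic derivative $D_mF$. Given a friction $\gamma>0$ and a volatility $\sigma\ne0$, the underdamped mean-field Langevin (MFL) equation is
\begin{equation}\label{eq:MFL}
dX_t=V_t\,dt,\qquad dV_t=-\big(D_mF(\mathrm{Law}(X_t),X_t)+\gamma V_t\big)dt+\sigma\,dW_t .
\end{equation}
It dissipates the free energy
\[
\fF(m):=F(m^X)+\int\frac{|v|^2}2\,m(dx,dv)+\tau\int m\log m,\qquad \tau:=\frac{\sigma^2}{2\gamma},
\]
where $m^X$ is the position marginal of $m$. What one actually runs, for instance to train a network of width $N$ with momentum, is the particle system
\begin{equation}\label{eq:particle}
dX^i_t=V^i_t\,dt,\qquad dV^i_t=-\Big(D_mF\Big(\frac1N\sum_{j=1}^N\delta_{X^j_t},X^i_t\Big)+\gamma V^i_t\Big)dt+\sigma\,dW^i_t,\qquad 1\le i\le N .
\end{equation}
Its invariant law is the Gibbs measure
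\[
\pi^N\propto\exp\Big(-\frac N\tau F\Big(\frac1N\sum_i\delta_{x_i}\Big)-\frac1{2\tau}\sum_i|v_i|^2\Big).
\]
The question we address is how long \eqref{eq:particle} has to be run to reach $\pi^N$.

Kazeykina, Ren, Tan and Yang \cite{KRTY} proved that \eqref{eq:MFL} converges to the minimizer of $\fF$ when $F$ is convex, and obtained an exponential rate when the mean-field dependence is small. Chen, Lin, Ren and Wang \cite{CLRW} then proved exponential convergence and uniform-in-time propagation of chaos in the convex case. Logarithmic Sobolev inequalities for $\pi^N$, uniform in $N$, are due to Wang \cite{W24} and Chewi, Nitanda and Zhang \cite{CNZ} for convex $F$, and to Bauerschmidt, Bodineau and Dagallier \cite{BBD} and Monmarch\'e \cite{M26b} for classes of non-convex $F$. Combined with entropic hypocoercivity, as in Guillin and Monmarch\'e \cite{GM}, such inequalities bound the mixing time by $C\log N$. Lu \cite{Lu} and Monmarch\'e \cite{M26a} recently obtained rates of the optimal accelerated order under displacement convexity. These results are upper bounds. They do not identify the constant $C$, nor do they say whether equilibrium is reached gradually or abruptly.

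The purpose of this paper is to replace these bounds by an asymptotic identity. Let $P_t$ be the law of \eqref{eq:particle}. For i.i.d.\ initial conditions the identity reads
\begin{equation}\label{eq:intro}
\|P_t-\pi^N\|_{\TV}=\erf\bigg(\frac12\sqrt{\frac{N\,(\fF(m_t)-\min\fF)}{\tau}}\,\bigg)+o(1),
\end{equation}
uniformly in $t\ge\eps\log N$, where $m_t$ is the law of \eqref{eq:MFL}. The Lyapunov function of \cite{KRTY} therefore gives the exact distance of the particle system to equilibrium. A version of \eqref{eq:intro} holds for deterministic initial configurations. We deduce that the distance falls from nearly $1$ to nearly $0$ within a time of order one (cutoff), and we compute the constant in front of $\log N$.

The proof compares $P_t$ with the modulated Gibbs measure $G_t$ of Bresch, Jabin and Wang \cite{BJW}, built on the mean-field laws. We first show that $G_t$ solves the $N$-particle Fokker--Planck equation up to an error which is integrable in time, uniformly in $N$. We then show that $P_t$ and $G_t$ merge in total variation, and this is the main step. The usual route, proposed by Rosenzweig and Serfaty \cite{RS} in the overdamped case, would require a logarithmic Sobolev inequality for $G_t$. We use instead the fact that ``two observables are close in probability'' survives a change of measure of bounded entropy. This moves the problem to independent particles, where a one-particle estimate tensorizes. Finally, $G_t$ is compared with $\pi^N$ by a central limit theorem.

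\paragraph{More related works}
Cutoff is known for products of independent processes (Barrera, Lachaud and Ycart \cite{BLY}), for the Curie--Weiss model at high temperature (Levin, Luczak and Peres \cite{LLP}), and for the Ising model on the lattice (Lubetzky and Sly \cite{LS}). For interacting diffusions, Boursier, Chafa\"i and Labb\'e \cite{BCL} treated the Dyson--Ornstein--Uhlenbeck process, Chafa\"i and Fathi \cite{CF} a rigid class of positively curved diffusions, and Salez \cite{Salez} all non-negatively curved ones satisfying the product condition. These processes are reversible and have convex potentials. For kinetic dynamics, Lee, Ramil and Seo \cite{LRS} proved cutoff in fixed dimension in the small-noise limit. The system \eqref{eq:particle} is non-reversible and degenerate, and convexity of $F$ on measures does not make its potential convex. To our knowledge cutoff was not known for it, even under a small mean-field dependence. Sharp propagation of chaos, see Lacker and Le Flem \cite{LLF} and Arnese and Lacker \cite{AL}, concerns the law of $k\ll N$ particles, whereas \eqref{eq:intro} concerns all of them.

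\medskip
Section \ref{sec:main} states the results, Section \ref{sec:app} gives applications, and Section \ref{sec:proof} contains the proofs.

\section{Cutoff for the particle system}\label{sec:main}

\subsection{Preliminaries}

We write $z=(x,v)\in\R^{2n}$ and identify measures with their densities. We denote by $H(\cdot|\cdot)$ the relative entropy, and set $\chi(m'|m):=\|m'/m-1\|_{L^2(m)}$. The total variation distance is normalized to be at most $1$, and $\erf(a)=\frac2{\sqrt\pi}\int_0^ae^{-s^2}ds$.

\begin{assum}\label{as:F}
For some $\lambda>0$ and some separable Hilbert space $\Y$,
\[
F(m)=R\big(y(m)\big)+\frac\lambda2\int|x|^2\,dm,\qquad y(m):=\int\Phi(x)\,dm .
\]
The map $\Phi:\R^n\to\Y$ is smooth and bounded together with all its derivatives. The function $R:\Y\to\R$ is smooth, with all derivatives bounded on bounded sets.
\end{assum}

Thus $D_mF(m,x)=\lambda x+D\Phi(x)^*\nabla R(y(m))$. For $p\in\Y$ define the probability measure
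\[
\nu_p\propto\exp\Big(-\frac1\tau\Big(\frac\lambda2|x|^2+\la p,\Phi(x)\ra+\frac12|v|^2\Big)\Big).
\]
We call $m$ an \emph{equilibrium} if $m=\nu_{\nabla R(y(m))}$. The free energy has a minimizer, because its sublevel sets are weakly compact, and every minimizer is an equilibrium \cite[Lemma 2.2]{KRTY}.

\begin{assum}\label{as:eq}
There is exactly one equilibrium $m_*$, and it is non-degenerate in the following sense. Let $y_*:=y(m_*)$, $p_*:=\nabla R(y_*)$, $R_*:=\nabla^2R(y_*)$, and let $\Sigma_*$ be the covariance operator of $\Phi$ under $m_*$. Then $I+\mathsf S\ge cI$ for some $c>0$, where $\mathsf S:=\tau^{-1}\Sigma_*^{1/2}R_*\Sigma_*^{1/2}$.
\end{assum}

Non-degeneracy says that the second variation of $\fF$ at $m_*$ is positive definite. If $R$ is convex, Assumption \ref{as:eq} holds for all $\gamma$ and $\sigma$. Indeed, $\fF$ is then strictly convex, every equilibrium minimizes it, and $\mathsf S\ge0$.

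\subsection{The free energy and the distance to equilibrium}

Fix $M>0$. An initial law $P_0=m^1_0\otimes\dots\otimes m^N_0$ is \emph{admissible} if every $m_0^i$ is supported in the ball $\mathbb B_M$ of $\R^{2n}$. This covers i.i.d.\ and deterministic initial conditions. Let $m_t$ be the law of \eqref{eq:MFL} started from $\frac1N\sum_im_0^i$, and put $y_t:=y(m_t)$ and $p_t:=\nabla R(y_t)$. Let $m^i_t$ be the law at time $t$ of
\begin{equation}\label{eq:lin}
dX_t=V_t\,dt,\qquad dV_t=-\big(\lambda X_t+D\Phi(X_t)^*p_t+\gamma V_t\big)dt+\sigma\,dW_t,
\end{equation}
started from $m_0^i$. Then $m_t=\frac1N\sum_im^i_t$. With $B(y|y'):=R(y)-R(y')-\la\nabla R(y'),y-y'\ra$, define
\[
\fE_t:=B(y_t|y_*)+\frac\tau N\sum_{i=1}^NH(m^i_t|m_*),\qquad \Hc_t:=\frac{N\fE_t}\tau,\qquad d_N(t):=\|P_t-\pi^N\|_{\TV}.
\]
One checks directly that
\begin{equation}\label{eq:excess}
\fF(m)-\fF(m_*)=B(y(m)|y_*)+\tau H(m|m_*).
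\end{equation}
Hence $\fE_t\ge\fF(m_t)-\min\fF\ge0$, and the first inequality is an equality when the $m^i_0$ all coincide.

\begin{thm}[Profile]\label{thm:profile}
Let Assumptions \ref{as:F} and \ref{as:eq} hold. For every $M>0$ and $\eps>0$,
\[
\lim_{N\to\infty}\ \sup_{P_0\ \mathrm{admissible}}\ \sup_{t\ge\eps\log N}\ \Big|d_N(t)-\erf\Big(\frac12\sqrt{\Hc_t}\Big)\Big|=0 .
\]
\end{thm}

Both $d_N$ and $\Hc$ are non-increasing. So the approximation is uniform over all $t>0$ as soon as $\Hc_{\eps\log N}\to\infty$ for some $\eps>0$. The next result needs no condition of this kind.

\begin{thm}[Cutoff]\label{thm:cutoff}
Let Assumptions \ref{as:F} and \ref{as:eq} hold, fix $M>0$, and set $t_N:=\inf\{t\ge1:\Hc_t\le1\}$. Uniformly over admissible $P_0$, one has $t_N\to\infty$ and $t_N=O(\log N)$. For every $\eps>0$ there are $s$ and $N_0$ such that, for all $N\ge N_0$ and all admissible $P_0$,
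\[
d_N(t_N-s)\ge1-\eps,\qquad d_N(t_N+s)\le\eps .
\]
\end{thm}

\subsection{The mixing time}

Let $\bK_t$ be the transition kernel of \eqref{eq:particle}, and
\[
t^N_{\rm mix}(\eps):=\inf\Big\{t\ge0:\ \sup_{\mathbf z\in\mathbb B_M^N}\|\bK_t(\mathbf z,\cdot)-\pi^N\|_{\TV}\le\eps\Big\}.
\]
The adjoint in $L^2(\nu_p)$ of the generator of \eqref{eq:lin}, with constant $p$, is
\[
\Lc_p:=-v\cdot\nabla_x+\big(\lambda x+D\Phi(x)^*p\big)\cdot\nabla_v+\gamma(\tau\Delta_v-v\cdot\nabla_v).
\]
On the space $L^2_0(m_*)$ of functions with zero mean, consider
\[
\Tc_0w:=\Lc_{p_*}w,\qquad \Tc_1w:=\Lc_{p_*}w-\frac1\tau\Big\la R_*\int\Phi\,w\,dm_*,\ D\Phi(x)v\Big\ra .
\]
The operator $\Tc_0$ describes one particle in the equilibrium field, and $\Tc_1$ is the linearization of \eqref{eq:MFL} at $m_*$. We shall see that both generate compact semigroups. Their spectral gaps are therefore $\kappa_j=-\lim_{t\to\infty}t^{-1}\log\|e^{t\Tc_j}\|$. Put $\kappa_*:=\min(\kappa_0,\kappa_1)$.

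\begin{thm}[Mixing time]\label{thm:mix}
Let Assumptions \ref{as:F} and \ref{as:eq} hold, and let $\eps\in(0,1)$. For every $M>0$,
\[
\limsup_{N\to\infty}\big|t^N_{\rm mix}(\eps)-t^N_{\rm mix}(1-\eps)\big|<\infty .
\]
Moreover $0<\kappa_*<\infty$, and there is $M_0$, independent of $\eps$, such that for every $M\ge M_0$,
\[
\lim_{N\to\infty}\frac{t^N_{\rm mix}(\eps)}{\log N}=\frac1{2\kappa_*}.
\]
\end{thm}

\begin{rem}
The gap $\kappa_1$ governs the relaxation of the empirical measure. The gap $\kappa_0$ appears because the particles must also forget which of them started where. We make no claim at or beyond a phase transition, where Assumption \ref{as:eq} fails, and we give no rate for the limit in Theorem \ref{thm:profile}.
\end{rem}

\section{Application to neural networks and GAN}\label{sec:app}

\paragraph{Two-layer networks}
Let $x=(c,a,b)$ be the weights of a neuron, and let $\mu$ be a compactly supported law of inputs $u$ and labels $\ell$. Take $\Y=L^2(\mu)$ and
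\[
\Phi(x)(u,\ell)=\vartheta(c)\,\varphi(a\cdot u+b),\qquad R(y)=\int|y-\ell|^2d\mu,
\]
where the clipping function $\vartheta$ and the activation $\varphi$ are smooth and bounded with all their derivatives. Then \eqref{eq:particle} is noisy gradient descent with momentum and weight decay for a network of width $N$. Since $R$ is convex, the three theorems apply at every noise level and every friction. From an i.i.d.\ start, the weights become a sample of $\pi^N$ precisely when the mean-field free energy gap falls below the order $\tau/N$.

\paragraph{GAN}
In the scheme of \cite[Section 3]{KRTY}, the generator plays its entropically regularized best response while the discriminator follows \eqref{eq:particle}. On a finite sample space, with target law $\hat\mu$, prior $\mu_0$ and regularization $s>0$, this corresponds to the convex function
\[
R(y)=\sum_u\hat\mu(u)y_u+s\log\sum_u\mu_0(u)e^{-y_u/s}.
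\]
With features as above, the discriminator therefore has cutoff, with the profile of Theorem \ref{thm:profile}.

\paragraph{Pair interactions}
Let $U(x)=\int\cos(k\cdot x)\,\varsigma(dk)$, where $\varsigma$ is a signed measure with finite moments of all orders. The energy $\frac12\iint U(x-x')\,m(dx)m(dx')$ has the form required by Assumption \ref{as:F}, with $\Phi(x)=(\cos k\cdot x,\sin k\cdot x)\in L^2(|\varsigma|;\R^2)$ and $R$ quadratic. A smooth bounded perturbation of the confinement, such as a double well, is one more feature entering $R$ linearly. For $\varsigma\ge0$ the results are unconditional. For other interactions they hold whenever the equilibrium is unique and non-degenerate, with no smallness condition.

\section{Proofs}\label{sec:proof}

Assumptions \ref{as:F} and \ref{as:eq} are in force. The constants $c,C>0$ may change from line to line. They depend on $n,\gamma,\sigma,\lambda,\Phi,R,M$, but never on $N$, on $P_0$ or on time, unless a subscript says so. We often use the entropy inequality $\E_Pf\le H(P|Q)+\log\E_Qe^f$.

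\subsection{Some properties of one particle in a given field}

In this subsection $(p_t)$ is any $C^1$ path with $|p_t|\le\sup_{|y|\le\|\Phi\|_\infty}|\nabla R(y)|$. Let $K_{s,t}$ be the transition kernel of \eqref{eq:lin} and $k_{s,t}$ its density. The drift is $Az$ plus a bounded term, where $A(x,v):=(v,-\lambda x-\gamma v)$ is a stable matrix. Hence
\begin{equation}\label{eq:OU}
Z_t=e^{tA}Z_0+O(1)+\int_0^te^{(t-r)A}(0,\sigma\,dW_r),
\end{equation}
with a deterministic bound on the middle term. We may therefore fix $a_0,C_0>0$ such that all the laws $m^i_t$ and $\nu_{p_t}$ satisfy $\int e^{a_0|z|^2}dm\le C_0$. We call such laws \emph{tame}. The measures $\nu_{p_t}$ are comparable to one another up to a constant factor.

We use the bounds of Delarue and Menozzi \cite[Theorem 1.1]{DM}. For $h=t-s\in(0,1]$,
\begin{equation}\label{eq:DM}
c\,h^{-2n}e^{-C\mathsf d}\le k_{s,t}(z,z')\le C\,h^{-2n}e^{-c\,\mathsf d},\qquad \mathsf d:=\frac{|x'-x_h|^2}{h^3}+\frac{|v'-v_h|^2}h,
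\end{equation}
where $(x_h,v_h)$ is the noiseless solution at time $t$ started from $z$ at time $s$.

The \emph{maximal correlation} of a pair $(Z,Z')$ is the norm of the conditional expectation operator between the corresponding spaces of centred square-integrable functions. The coupling in the next proof follows F.-Y. Wang \cite{Wang17}.

\begin{lem}\label{lem:corr}
There are $T\ge1$ and $\varrho<1$ such that, for every $s$ and every tame $m$, the pair $(Z_s,Z_{s+T})$ with $Z_s\sim m$ has maximal correlation at most $\varrho$. In particular
\[
\chi(m'K_{s,s+T}|mK_{s,s+T})\le\varrho\,\chi(m'|m).
\]
Moreover, for each $q\ge2$ there is $T_q$ such that $K=K_{s,s+T_q}$ satisfies $\|m'K/mK-1\|_{L^q(mK)}\le C_q\,\chi(m'|m)$.
\end{lem}

\begin{proof}
Write $K=K_{s,s+T}$ and $k=k_{s,s+T}$. Given $z,z'$, let $\theta$ solve $\dot\theta=A\theta+(0,u)$ with $\theta_s=z'-z$. Take $u=0$ before time $s+T-1$, and then a control with $|u|\le Ce^{-cT}|z-z'|$ which achieves $\theta_{s+T}=0$. If $Z$ solves \eqref{eq:lin} from $z$, then $Z+\theta$ solves it from $z'$, with an additional velocity drift bounded by $C+|u|$. Girsanov's theorem gives
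\[
\int\Big(\frac{k(z',w)}{k(z,w)}\Big)^qk(z,w)\,dw\le\exp\Big(Cq^2\big(T+e^{-cT}|z-z'|^2\big)\Big).
\]
Choose $T=T_q$ so large that $Cq^2e^{-cT}\le a_0/2$. Set $\Lambda(z,w):=k(z,w)/(mK)(w)$. The function $(a,b)\mapsto a^qb^{1-q}$ is convex and $m$ is tame, so Jensen's inequality yields
\[
\iint\big(\Lambda^q+\Lambda^{-1}\big)\,dm\,d(mK)\le C_q .
\]
Since $m'K/mK-1=\int\Lambda(z,\cdot)(m'/m-1)(z)\,m(dz)$, the last assertion follows from the Cauchy--Schwarz inequality.

Now take $T=T_4$. Let $\varphi'$ be centred with unit norm in $L^2(mK)$, and let $\varphi:=K\varphi'$. Then $\|\varphi\|_{L^4(m)}\le C$ and $\E|\varphi'(Z_{s+T})-\varphi(Z_s)|^2=1-\|\varphi\|_2^2$. Therefore
\[
\|\varphi\|_1\le\iint|\varphi(z)-\varphi'(w)|\,dm\,d(mK)\le\Big(\iint\Lambda^{-1}dm\,d(mK)\Big)^{1/2}\big(1-\|\varphi\|_2^2\big)^{1/2}.
\]
As $\|\varphi\|_2^3\le\|\varphi\|_1\|\varphi\|_4^2$, this forces $\|\varphi\|_2\le\varrho<1$. The bound on $\chi$ is the same statement for the adjoint operator.
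\end{proof}

If $m_t$ is a flow of laws of \eqref{eq:lin}, then $u_t:=m_t/\nu_{p_t}$ solves
\begin{equation}\label{eq:u}
\partial_tu=\Lc_{p_t}u+\tau^{-1}\la\dot p_t,\Phi-y(\nu_{p_t})\ra\,u .
\end{equation}
After the flip $v\mapsto-v$, the operator $\Lc_p$ is the generator of \eqref{eq:lin}. The Feynman--Kac formula therefore gives
\begin{equation}\label{eq:FK}
e^{-Ca}\le\frac{\nu_{p_s}(z)\,k_{s,t}(z,w)}{\nu_{p_t}(w)\,\tilde k(w,z)}\le e^{Ca},\qquad a:=\int_s^t|\dot p_r|\,dr,
\end{equation}
where $\tilde k$ is the transition density over a time $t-s$ of the generators $\Lc_{p_{t-r}}$. In particular
\begin{equation}\label{eq:FK2}
e^{-Ca}\nu_{p_t}\le\nu_{p_s}K_{s,t}\le e^{Ca}\nu_{p_t}.
\end{equation}

\paragraph{Application to the MFL equation}
From now on $p_t=\nabla R(y_t)$. This path is smooth, and $|\dot p_t|\le C$ because $\dot y_t=\int D\Phi\,v\,dm_t$. For $t>0$ the density $m^i_t(z)$ is positive and smooth in $(t,z)$, see \cite[Section 4.1]{KRTY}. By \eqref{eq:FK}, and \eqref{eq:DM} applied to $\tilde k$,
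\begin{equation}\label{eq:time1}
m^i_1\le C\nu_{p_1}.
\end{equation}
Set
\[
\zeta^i_t:=v+\tau\nabla_v\log m^i_t,\qquad D_t:=\frac1N\sum_i\int|\zeta^i_t|^2dm^i_t .
\]
The computation of the free energy dissipation \cite[Theorem 2.9]{KRTY}, applied to each $m^i$ and averaged, gives the first identity below. The second comes from an integration by parts in $v$:
\begin{equation}\label{eq:diss}
\fE_s-\fE_t=\gamma\int_s^tD_r\,dr,\qquad \dot y_t=\frac1N\sum_i\int D\Phi\,\zeta^i_t\,dm^i_t .
\end{equation}
Hence $|\dot p_t|+|\dot y_t|\le C\sqrt{D_t}$.

\begin{lem}\label{lem:score}
For $t\ge1$ one has $\int\exp(c|\zeta^i_t|^2)\,dm^i_t\le C$. In particular $D_t\le C$.
\end{lem}

\begin{proof}
We use the integration by parts formula of \cite{Wang14}. Let $e$ be a unit vector. Let $\theta$ be a fixed smooth real function on $[t-1,t]$ with $\theta=\dot\theta=0$ at $t-1$, and $\theta=0$, $\dot\theta=1$ at $t$. Shift $(X,V)$ by $\eps(\theta e,\dot\theta e)$, apply Girsanov's theorem, and differentiate at $\eps=0$. For test functions $f$ this gives $\E[e\cdot\nabla_vf(Z_t)]=\E[f(Z_t)\mathcal M]$, where
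\[
\mathcal M:=\frac1\sigma\int_{t-1}^t\Big((\ddot\theta+\gamma\dot\theta+\lambda\theta)e+\theta\,\nabla^2\la p_r,\Phi\ra(X_r)e\Big)\cdot dW_r .
\]
So $e\cdot\nabla_v\log m^i_t(Z_t)=-\E[\mathcal M|Z_t]$. The integrand of $\mathcal M$ is bounded and $m^i_t$ is tame, so Jensen's inequality concludes.
\end{proof}

\subsection{Decay of the free energy}

\begin{lem}\label{lem:coer}
There are $\theta<1$ and $\delta_0>0$ such that, if $\|m-m_*\|_{\TV}\le\delta_0$, then for every probability measure $m'$,
\[
-B\big(y(m')|y(m)\big)\le\theta\,\tau H(m'|m).
\]
\end{lem}

\begin{proof}
Let $a:=y(m')-y(m)$ and $\Sigma_\delta:=\Sigma_*+\delta I$. By non-degeneracy and norm continuity, there are $\delta,c_1>0$ such that $-R_*\le(1-2c_1)\tau\Sigma_\delta^{-1}$, with $c_1<1/2$. Put $\ell:=\Sigma_\delta^{-1}a$.

Suppose that $|a|\le\rho$, with $\rho$ and $\delta_0$ small. Taylor's formula gives $\log\int e^{\la\ell,\Phi-y(m)\ra}dm\le\frac12\la\ell,\Sigma_\delta\ell\ra$. The entropy inequality then gives $H(m'|m)\ge\frac12\la a,\Sigma_\delta^{-1}a\ra$. On the other hand,
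\[
-B(y(m')|y(m))\le-\tfrac12\la a,R_*a\ra+C(\delta_0+\rho)|a|^2\le(1-c_1)\tfrac\tau2\la a,\Sigma_\delta^{-1}a\ra .
\]
This proves the claim for $|a|\le\rho$.

If the claim failed for $|a|>\rho$, there would be $\theta_k\to1$, $m_k\to m_*$ in total variation, and $m'_k$ violating it. The entropies $H(m_k'|m_k)$ are then bounded, so $m_k'$ converges weakly along a subsequence to some $m'$. We have $y(m'_k)\to y(m')$ in norm, and so $m'\ne m_*$. Lower semicontinuity of the relative entropy and \eqref{eq:excess} give $\fF(m')\le\fF(m_*)$. This is impossible, because $m_*$ is the only minimizer.
\end{proof}

Write $w^i_t:=m^i_t/m_*-1$, and let $\|\cdot\|_q$ denote the norm of $L^q(m_*)$. Exponential convergence of the mean-field equation is known in related settings \cite{CLRW,MR}. We prove the uniform version that we need.

\begin{prop}\label{prop:flow}
For all $t\ge1$, $s\ge0$ and $q\ge2$, with $c$ independent of $q$,
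\begin{gather}
w^i_t\le C,\qquad \|w^i_t\|_q\le C_q\,e^{-ct},\label{eq:w}\\
c\,\fE_t\le\frac1N\sum_i\|w^i_t\|_2^2\le C\,\fE_t,\qquad \fE_{t+s}\le Ce^{-cs}\fE_t .\label{eq:E}
\end{gather}
If $m_0^i\le3m_*$ for all $i$, these bounds hold with constants independent of $M$. Finally, $\fE_t\ge c_t$ for some $c_t>0$ independent of $N$ and of the admissible law $P_0$.
\end{prop}

\begin{proof}
\emph{Step 1.} Let $\chi_i(s):=\chi(m^i_s|\nu_{p_s})$ and $a(s):=\int_s^{s+T}|\dot p_r|\,dr\le C$. By \eqref{eq:diss}, $a(s)^2\le C(\fE_s-\fE_{s+T})$. Compare $m^i_{s+T}$ with $\nu_{p_s}K_{s,s+T}$ by Lemma \ref{lem:corr}, and the latter with $\nu_{p_{s+T}}$ by \eqref{eq:FK2}. This gives
\[
\chi_i(s+T)\le\varrho\,e^{Ca(s)}\chi_i(s)+Ca(s).
\]
By \eqref{eq:time1} and \eqref{eq:FK2}, $\fE_1\le C$ and $\chi_i\le C$ on $[1,1+T]$. Hence $\sum_ka(s+kT)^2\le C$ for $s\ge1$. A product of $k$ consecutive factors $\varrho e^{Ca}$ is thus at most $\varrho^ke^{C\sqrt k}$. It follows that $\chi_i\le C$ on $[1,\infty)$. Then $\chi_i(s+T)\le\varrho\chi_i(s)+Ca(s)$, and so
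\begin{equation}\label{eq:rec}
\chi_i(s+T)^2\le\varrho\,\chi_i(s)^2+C_1(\fE_s-\fE_{s+T}).
\end{equation}

\emph{Step 2.} Let $\Gamma(y):=y(\nu_{\nabla R(y)})$. We claim that $|y-y_*|\le C|y-\Gamma(y)|$ for $|y|\le\|\Phi\|_\infty$. Near $y_*$ this holds because $I-D\Gamma(y_*)=I+\tau^{-1}\Sigma_*R_*$ is invertible, as $I+\mathsf S$ is. Away from $y_*$ it follows from compactness. Indeed, $f\mapsto\int\Phi f\,dm_*$ is Hilbert--Schmidt on $L^2(m_*)$, so $\Gamma$ has relatively compact range on this ball. Any sequence with $y_k-\Gamma(y_k)\to0$ therefore accumulates at a fixed point of $\Gamma$, which must be $y_*$.

Let $\bar\chi^2:=\frac1N\sum_i\chi_i^2$. The claim gives $|p_t-p_*|\le C|y_t-y_*|\le C\bar\chi(t)$. We also have $|y_t-y_*|\le\frac CN\sum_i\|w^i_t\|_2$ and $\|\nu_{p_t}/m_*-1\|_\infty\le C|p_t-p_*|$. So $\bar\chi(t)^2$ is comparable to $\frac1N\sum_i\|w^i_t\|_2^2$, which is at least $c\,\fE_t$.

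\emph{Step 3.} By \eqref{eq:rec}, the function $E:=\bar\chi^2+C_1\fE$ satisfies
\[
E(s+T)\le E(s)-(1-\varrho)\bar\chi(s)^2\le(1-c)E(s).
\]
Since $\fE$ is non-increasing, $\fE_{t+s}\le Ce^{-cs}\bar\chi(t)^2$. In particular $a(s)\le Ce^{-cs}$ and $\int_1^\infty|\dot p|\le C$. Now \eqref{eq:time1} and \eqref{eq:FK2} give $w^i_t\le C$, and hence $\|w^i_t\|_2^2\le CH(m^i_t|m_*)$. Lemma \ref{lem:coer} with $m=m_*$ and the convexity of the entropy give $\fE_t\ge(1-\theta)\frac\tau N\sum_iH(m^i_t|m_*)$. This proves \eqref{eq:E}.

By \eqref{eq:rec}, $\chi_i(t)\le Ce^{-ct}$. The last part of Lemma \ref{lem:corr}, applied on $[t-T_q,t]$ with $m=\nu_{p_{t-T_q}}$, and \eqref{eq:FK2} then give the $L^q$ bound in \eqref{eq:w}. So far $P_0$ has entered only through tameness and \eqref{eq:time1}. Both hold with constants independent of $M$ when $m^i_0\le3m_*$.

\emph{Step 4.} By \eqref{eq:OU}, under $m^i_t$ the coordinate $v_1$ is a bounded variable plus a centred Gaussian one. The variance of the latter depends only on $t$ and is strictly smaller than its limit $\tau$. Under $m_*$ the law of $v_1$ is $\mathcal N(0,\tau)$. So $m^i_t(v_1>r)\le\frac12m_*(v_1>r)$ for some $r=r(t)$, and $\|w^i_t\|_2$ is bounded below.
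\end{proof}

\subsection{The modulated Gibbs measure}

Let $Q_t:=m^1_t\otimes\dots\otimes m^N_t$. On $(\R^{2n})^N$ define
\[
y^N:=\frac1N\sum_i\Phi(x_i),\qquad \xi_t:=\sqrt N(y^N-y_t),\qquad \eta_t:=\sqrt N\Big(\frac1N\sum_iD\Phi(x_i)\zeta^i_t(z_i)-\dot y_t\Big).
\]
By \eqref{eq:diss}, under $Q_t$ both $\xi_t$ and $\eta_t$ are normalized sums of independent centred variables. For independent centred $Y_i$ in a Hilbert space one has \cite[Section 3]{Pinelis}
\[
\E\cosh\Big(r\Big|\sum_iY_i\Big|\Big)\le\prod_i\Big(1+\E\big[e^{r|Y_i|}-1-r|Y_i|\big]\Big).
\]
Together with Lemma \ref{lem:score}, this gives for $t\ge1$
\begin{gather}
\E_{Q_t}\exp\big(c|\xi_t|^2+c|\eta_t|^2\big)\le C,\qquad \E_{Q_t}|\eta_t|^2\le CD_t,\label{eq:subG}\\
\E_{Q_t}\cosh(r|\eta_t|)\le\exp\big(Cr^2D_t+Cr^3N^{-1/2}\big),\qquad 0\le r\le\sqrt N.\label{eq:Bern}
\end{gather}

We also need the classical bounds on a finite horizon $\bar t$:
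\begin{equation}\label{eq:finite}
\sup_{t\le\bar t}\Big(\E_{P_t}|\xi_t|^4+H(P_t|Q_t)\Big)\le C_{\bar t}.
\end{equation}
To prove them, let $\bar Z^i$ solve \eqref{eq:lin} with the same initial value and noise as $Z^i$. Gronwall's lemma gives $\max_i|Z^i_t-\bar Z^i_t|\le C_{\bar t}N^{-1/2}\int_0^t|\xi_s(\bar{\mathbf Z}_s)|\,ds$, which yields the moment bound. Girsanov's theorem then gives $H(P_t|Q_t)\le C\int_0^t\E_{P_s}|\xi_s|^2ds$.

Fix $t_0\ge1$ such that $\|m_t-m_*\|_{\TV}\le\delta_0$ for all $t\ge t_0$. For such $t$ define
\[
G_t:=\mathcal Z_t^{-1}\exp\Big(-\frac N\tau B(y^N|y_t)\Big)\,Q_t,
\]
where $\mathcal Z_t$ is the normalizing constant. With all $m^i_t$ replaced by $m_*$, the same construction produces $\pi^N$ from $Q_*:=m_*^{\otimes N}$.

\begin{lem}\label{lem:Laplace}
There is $q_0>1$ such that, for $t\ge t_0$ and every $P$ with $H(P|Q_t)<\infty$,
\[
|\log\mathcal Z_t|+\|G_t/Q_t\|_{L^{q_0}(Q_t)}+H(Q_t|G_t)\le C,\qquad H(P|Q_t)\le C\big(1+H(P|G_t)\big).
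\]
The same bounds hold for the pair $(\pi^N,Q_*)$.
\end{lem}

\begin{proof}
We condition successively, as in Chen, Ren and Wang \cite{CRW}. Under $P$, let $m'_i$ be the conditional law of $z_i$ given $z_1,\dots,z_{i-1}$, and let $m':=\frac1N\sum_im'_i$. The chain rule and convexity give
\[
H(P|Q_t)=\sum_i\E_PH(m_i'|m^i_t)\ge N\,\E_PH(m'|m_t).
\]
The vector $y^N-y(m')$ is an average of bounded martingale differences, so $\E_P|y^N-y(m')|^2\le C/N$. The gradient of $B(\cdot|y_t)$ is Lipschitz on bounded sets and vanishes at $y_t$. Hence, for every $\eps>0$,
\[
-B(y^N|y_t)\le-B(y(m')|y_t)+\eps|y(m')-y_t|^2+C_\eps|y^N-y(m')|^2 .
\]
Lemma \ref{lem:coer} and Pinsker's inequality now give, for small $\eps$ and some $\theta'\in(0,1)$,
\begin{equation}\label{eq:var}
-\frac N\tau\,\E_PB(y^N|y_t)\le\theta'H(P|Q_t)+C .
\end{equation}
By the Gibbs variational principle, $\E_{Q_t}\exp(-q_0NB(y^N|y_t)/\tau)\le C$ with $q_0=1/\theta'$. Since $N|B(y^N|y_t)|\le C|\xi_t|^2$, Jensen's inequality gives $\mathcal Z_t\ge c$, and the first group of bounds follows. The last bound follows from \eqref{eq:var} and the identity $H(P|Q_t)=H(P|G_t)-\frac N\tau\E_PB(y^N|y_t)-\log\mathcal Z_t$.
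\end{proof}

\begin{prop}\label{prop:approx}
There is a function $r_t$ on $(\R^{2n})^N$ satisfying
\begin{equation}\label{eq:r}
|r_t|\le C\big(\sqrt{D_t}\,|\xi_t|^2+|\xi_t||\eta_t|\big),\qquad \int_s^\infty\E_{G_u}|r_u|\,du\le Ce^{-cs},
\end{equation}
such that, for $t_0\le s\le t$,
\begin{gather}
\|G_t-G_s\bK_{t-s}\|_{\TV}\le Ce^{-cs},\label{eq:TVapprox}\\
H(P_t|G_t)\le H(P_s|G_s)+\int_s^t\big(\E_{P_u}|r_u|+\E_{G_u}|r_u|\big)du .\label{eq:Happrox}
\end{gather}
\end{prop}

\begin{proof}
\emph{Step 1.} Let $u^i_t:=m^i_t/\nu_{p_t}$, so that $\tau\nabla_v\log u^i_t=\zeta^i_t$. The density $g_t:=G_t/\pi^N$ is proportional to $\hat g_t:=\prod_iu^i_t(z_i)$. The adjoint in $L^2(\pi^N)$ of the generator of \eqref{eq:particle} is $\mathbf L=\sum_i\Lc^{(i)}_{p^N}$, where $p^N:=\nabla R(y^N)$ and the $i$-th term acts on $z_i$. By \eqref{eq:u}, up to a function of $t$ alone,
\[
\frac{(\partial_t-\mathbf L)\hat g_t}{\hat g_t}=\frac N\tau\la\dot p_t,y^N-y_t\ra-\frac1\tau\big\la p^N-p_t,\ N\dot y_t+\sqrt N\eta_t\big\ra=:r_t .
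\]
Since $\dot p_t=\nabla^2R(y_t)\dot y_t$, the terms linear in $y^N-y_t$ cancel:
\[
r_t=-\frac N\tau\big\la p^N-p_t-\nabla^2R(y_t)(y^N-y_t),\ \dot y_t\big\ra-\frac{\sqrt N}\tau\la p^N-p_t,\eta_t\ra .
\]
This gives the pointwise bound in \eqref{eq:r}.

Interpolating in \eqref{eq:subG}, for each $q<\infty$ the norm $\|\eta_t\|_{L^q(Q_t)}$ is bounded by a constant times a positive power of $D_t$. H\"older's inequality and Lemma \ref{lem:Laplace} give $\E_{G_t}|r_t|\le CD_t^\beta$ for some $\beta\in(0,\frac12]$. By \eqref{eq:diss} and \eqref{eq:E}, $\int_s^\infty D\le Ce^{-cs}$. H\"older's inequality on unit intervals then gives
\begin{equation}\label{eq:Dint}
\int_s^\infty\big(D_u^\beta+\sqrt{D_u}\big)du\le Ce^{-cs},
\end{equation}
which completes the proof of \eqref{eq:r}.

\emph{Step 2.} The drift of \eqref{eq:particle} has linear growth and $r_t$ is integrable. We may therefore test the equation of $\hat g_t\pi^N$ against dilated cutoff functions to compute the derivative of its mass. After normalization we get
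\[
(\partial_t-\mathbf L)g_t=\bar r_t\,g_t,\qquad \bar r_t:=r_t-\E_{G_t}r_t .
\]
Duhamel's formula reads $G_t=G_s\bK_{t-s}+\int_s^t(\bar r_uG_u)\bK_{t-u}\,du$, and \eqref{eq:TVapprox} follows.

\emph{Step 3.} Let $\E^\pi$ refer to the stationary particle system $(\mathbf Z_u)_{s\le u\le t}$. Its time reversal has generator $\mathbf L$. By It\^o's formula, $g_u(\mathbf Z_u)\exp\int_u^t\bar r_{u'}(\mathbf Z_{u'})\,du'$ is a non-negative local martingale as $u$ decreases. With $\mathcal R:=\int_s^t\bar r_u(\mathbf Z_u)du$, it follows that
\[
\E^\pi\big[g_s(\mathbf Z_s)e^{\mathcal R}\,\big|\,\mathbf Z_t\big]\le g_t(\mathbf Z_t).
\]
Let $f_u:=P_u/\pi^N$. The path law of our system has density $f_s(\mathbf Z_s)$ with respect to the stationary one. Under this law, Jensen's inequality gives
\[
\E\log\frac{f_t(\mathbf Z_t)\,g_s(\mathbf Z_s)\,e^{\mathcal R}}{g_t(\mathbf Z_t)\,f_s(\mathbf Z_s)}\le\log\E^\pi\Big[\frac{f_t}{g_t}(\mathbf Z_t)\,g_s(\mathbf Z_s)e^{\mathcal R}\Big]\le0 .
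\]
The left side is $H(P_t|G_t)-H(P_s|G_s)+\E\mathcal R$. All three terms are finite by \eqref{eq:finite}, \eqref{eq:subG} and the entropy inequality. This proves \eqref{eq:Happrox}.
\end{proof}

\subsection{The particle system merges with the modulated Gibbs measure}

\begin{lem}\label{lem:bounded}
There is a constant $C_*$ with the following property. For every $\bar t\ge t_0$ there is $N(\bar t)$ such that $H(P_t|G_t)\le C_*$ for all $t\in[t_0,\bar t]$ and $N\ge N(\bar t)$.
\end{lem}

\begin{proof}
Write $h_t:=H(P_t|G_t)$ and $\delta_t^2:=D_t+e^{-t}$. By \eqref{eq:finite} and Lemma \ref{lem:Laplace}, $h$ is locally bounded and $h_{t_0}\le C$. The entropy inequality, \eqref{eq:subG} and Lemma \ref{lem:Laplace} give
\[
\E_{P_t}\big[|\xi_t|^2+|\eta_t|^2\big]\le C(1+h_t).
\]
For $t\le\bar t$ and $\mathsf a\ge1$, H\"older's and Markov's inequalities and \eqref{eq:finite} then give
\[
\E_{P_t}\big[|\xi_t||\eta_t|\mathbf 1_{|\eta_t|>\mathsf a}\big]\le C_{\bar t}\,\mathsf a^{-1/2}.
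\]
Fix $\mathsf a=\mathsf a(\bar t)$ so that this is at most $e^{-\bar t/2}\le\delta_t$.

Apply \eqref{eq:Bern} with $r=cx/\delta_t^2$ and $0\le x\le\mathsf a$. For $N\ge N(\bar t)$ the cubic term is at most $1$, so $Q_t(|\eta_t|>x)\le C\exp(-cx^2/\delta_t^2)$. Hence $\E_{Q_t}\exp\big(c(|\eta_t|\wedge\mathsf a)^2/\delta_t^2\big)\le C$, and the entropy inequality gives
\[
\E_{P_t}(|\eta_t|\wedge\mathsf a)^2\le C\delta_t^2(1+h_t).
\]
Combining these bounds with \eqref{eq:r}, we get $\E_{P_t}|r_t|\le C\delta_t(1+h_t)$, with $C$ independent of $\bar t$. Since $\int_{t_0}^\infty\delta_t\,dt\le C$ by \eqref{eq:Dint}, the claim follows from \eqref{eq:Happrox} and Gronwall's lemma.
\end{proof}

\begin{prop}\label{prop:merge}
For every $\eps>0$ there are $t_\eps$ and $N_\eps$ such that, for all $N\ge N_\eps$ and all admissible $P_0$,
\[
\sup_{t\ge t_\eps}\|P_t-G_t\|_{\TV}\le\eps .
\]
\end{prop}

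\begin{proof}
Fix $s_0\ge t_0$ and a large integer $J$. Put $s_k:=s_0+kT$ and assume $N\ge N(s_J)$. We write $o_J(1)$ for quantities that tend to $0$ as $J\to\infty$, uniformly in $s_0$, $N$ and $P_0$.

\emph{Step 1: a window with little dissipation.} Let $\Delta(P,G):=\int G^2/(P+G)\in[0,1]$. This quantity is $1$-Lipschitz in $G$ for the $L^1$ norm. Set $\Delta_k:=\Delta(P_{s_k},G_{s_k})$.

For $s=s_k$, let $\mathbb G$ be the law of $(\mathbf Z,\mathbf Z')=(\mathbf Z_s,\mathbf Z_{s+T})$ for the particle system started from $G_s$ at time $s$. Put
\[
h:=\frac{P_s}{G_s}(\mathbf Z),\qquad h':=\E_{\mathbb G}[h|\mathbf Z']=\frac{P_{s+T}}{G_s\bK_T}(\mathbf Z'),\qquad \varphi:=\frac1{1+h},\qquad\varphi':=\frac1{1+h'} .
\]
We have the identity $\varphi-\varphi'=-(h-h')\varphi'^2+(1+h)(\varphi-\varphi')^2$, and the first term on the right has mean zero under $\mathbb G$. By \eqref{eq:TVapprox},
\[
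\E_{\mathbb G}(\varphi-\varphi')^2\le\Delta(P_s,G_s)-\Delta(P_{s+T},G_s\bK_T)\le\Delta_k-\Delta_{k+1}+Ce^{-cs_k}.
\]
Summing over $k<J$, we find one $k$ for which $\E_{\mathbb G}(\varphi-\varphi')^2\le C/J$. We fix this $k$ and $s=s_k$.

\emph{Step 2: passage to independent particles.} Let $\mathbb Q$ be the law of $(\mathbf Z_s,\mathbf Z_{s+T})$ for independent solutions of \eqref{eq:lin} with laws $m^i_t$. By Girsanov's theorem and Lemma \ref{lem:Laplace},
\[
H(\mathbb Q|\mathbb G)\le H(Q_s|G_s)+C\int_s^{s+T}\E_{Q_u}|\xi_u|^2du\le C .
\]
The entropy inequality, applied to $(\varphi-\varphi')^2\log J$, gives $\E_{\mathbb Q}(\varphi-\varphi')^2\le C/\log J$.

Under $\mathbb Q$ the conditional expectation operator is a tensor product. By Lemma \ref{lem:corr}, the maximal correlation of $(\mathbf Z,\mathbf Z')$ is therefore at most $\varrho$, whatever $N$ is (see \cite{Wits}). Since $\varphi$ depends only on $\mathbf Z$ and $\varphi'$ only on $\mathbf Z'$,
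\[
(1-\varrho^2)\Var_{Q_s}\varphi\le\E_{\mathbb Q}(\varphi-\varphi')^2=o_J(1).
\]
With $b:=\E_{Q_s}\varphi$, the $L^{q_0}$ bound of Lemma \ref{lem:Laplace} yields $\E_{G_s}|\varphi-b|=o_J(1)$.

\emph{Step 3: conclusion.} Markov's inequality gives $G_s(h\ge4)\le\frac14$, so $b\ge\frac16$ for large $J$. Thus $h-(1/b-1)=o_J(1)$ in $G_s$-probability. By Lemma \ref{lem:bounded}, $\E_{G_s}[h\log h]\le C_*$, so $h$ is uniformly integrable and the convergence holds in $L^1(G_s)$. Since $h$ has mean one, $\|P_s-G_s\|_{\TV}=o_J(1)$.

Markov kernels contract total variation. By \eqref{eq:TVapprox}, we get $\|P_t-G_t\|_{\TV}\le o_J(1)+Ce^{-cs_0}$ for all $t\ge s_J$. Choose $s_0$ and $J$ large, and take $t_\eps=s_J$, $N_\eps=N(s_J)$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:profile} and \ref{thm:cutoff}}

It remains to compare $G_t$ with $\pi^N$. Part (iii) below combines Le Cam's expansion of the likelihood ratio with the Gaussian fluctuations of mean-field Gibbs measures, for which see Ben Arous and Brunaud \cite{BB}.

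\begin{lem}\label{lem:static}
Consider any sequence of triples $(N,P_0,t)$ with $P_0$ admissible and $t\ge t_0$.
\begin{enumerate}
\item[\rm(i)] If $\Hc_t\to\infty$, then $\|G_t-\pi^N\|_{\TV}\to1$.
\item[\rm(ii)] If $\Hc_t\to0$, then $\|G_t-\pi^N\|_{\TV}\to0$.
\item[\rm(iii)] If $N\to\infty$, $t\ge\eps\log N$ and $\Hc_t\to\Hc<\infty$, then $\|G_t-\pi^N\|_{\TV}\to\erf(\sqrt\Hc/2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $w_i=w^i_t$ and $\Xi:=\sum_i\|w_i\|_2^2$. By \eqref{eq:E}, $\Xi$ is comparable to $\Hc_t$.

(i) Since $-1\le w_i\le C$, we have $\int\sqrt{Q_tQ_*}=\prod_i\int\sqrt{1+w_i}\,dm_*\le e^{-c\Xi}$. The set $\mathcal A:=\{Q_t>Q_*\}$ thus satisfies $Q_t(\mathcal A^c)+Q_*(\mathcal A)\le e^{-c\Xi}$. By Lemma \ref{lem:Laplace}, $G_t(\mathcal A^c)+\pi^N(\mathcal A)\to0$.

For (ii) and (iii), $\Xi$ is bounded. We have $H(Q_*|\pi^N)\le C$, $\|Q_t/Q_*\|^2_{L^2(Q_*)}\le e^\Xi$ and $\|G_t/Q_t\|_{L^{q_0}(Q_t)}\le C$. Sets of small $\pi^N$-measure therefore have uniformly small $G_t$-measure. In other words, $g_t=G_t/\pi^N$ is uniformly integrable under $\pi^N$. Moreover, for a constant $\mathsf c$,
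\begin{equation}\label{eq:g}
g_t=\mathsf c\,\exp\Big(\frac{\la b,\xi\ra}\tau\Big)\prod_i\big(1+w_i(z_i)\big),\qquad b:=\sqrt N(p_t-p_*),\quad\xi:=\sqrt N(y^N-y_*).
\end{equation}
The vector $a:=\sqrt N(y_t-y_*)=\int\Phi\,N^{-1/2}\sum_iw_i\,dm_*$ satisfies $|a|\le C\sqrt\Xi$ and stays in a compact subset of $\Y$. Also $|b|\le C|a|$. By Lemma \ref{lem:Laplace}, convergence in $Q_*$-probability implies convergence in $\pi^N$-probability.

(ii) Here $g_t/\mathsf c\to1$ in probability. As $g_t$ is uniformly integrable with mean one, $g_t\to1$ in $L^1(\pi^N)$.

(iii) By \eqref{eq:w} with $q$ large, $\sum_i\|w_i\|_q^q\le C_qN^{1-cq\eps}\to0$. Interpolating with the bound on $\Xi$, we get $\sum_i\|w_i\|_3^3\to0$. Taylor's formula then gives, with $W:=\sum_iw_i(z_i)$,
\[
\sum_i\log\big(1+w_i(z_i)\big)=W-\frac\Xi2+o(1)\ \text{ in probability},\qquad \sum_iH(m^i_t|m_*)=\frac\Xi2+o(1).
\]
Along a subsequence, $\Xi$ and $a$ converge; we keep the same letters for the limits. Then $b\to R_*a$ and
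\begin{equation}\label{eq:Hlim}
2\Hc=\Xi+\la a,R_*a\ra/\tau .
\end{equation}

Under $Q_*$, the variable $\xi$ is tight by the central limit theorem in $\Y$. By Lyapunov's theorem, $(W,\xi)$ converges in law to a centred Gaussian pair with $\Var W=\Xi$, $\mathrm{Cov}(W,\xi)=a$ and $\mathrm{Cov}\,\xi=\Sigma_*$. Represent the limit as
\[
\xi=\Sigma_*^{1/2}\mathfrak g,\qquad W=\la\alpha,\mathfrak g\ra+W^\perp,
\]
where $\mathfrak g$ is a standard cylindrical Gaussian vector, $\Sigma_*^{1/2}\alpha=a$, and $W^\perp$ is an independent centred Gaussian variable of variance $\Xi-|\alpha|^2$.

The density $\pi^N/Q_*$ is proportional to $\exp\big(-\la\xi,R_*\xi\ra/(2\tau)+O(|\xi|^3N^{-1/2})\big)$ and is bounded in $L^{q_0}(Q_*)$. Under $\pi^N$ the limit law is therefore tilted by $\exp(-\frac12\la\mathfrak g,\mathsf S\mathfrak g\ra)$, where $\mathsf S$ is of trace class. The tilt changes the covariance of $\mathfrak g$ to $(I+\mathsf S)^{-1}$ and leaves $W^\perp$ unchanged. Consequently $W+\la b,\xi\ra/\tau$ converges in law under $\pi^N$ to $\la(I+\mathsf S)\alpha,\mathfrak g\ra+W^\perp$. This variable is centred Gaussian, and by \eqref{eq:Hlim} its variance is
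\[
\la\alpha,(I+\mathsf S)\alpha\ra+\Xi-|\alpha|^2=2\Hc .
\]
By \eqref{eq:g}, $\log g_t$ converges in law to this variable, up to an additive constant. Uniform integrability and $\int g_t\,d\pi^N=1$ determine the constant, so $\log g_t$ converges in law to $\mathcal N(-\Hc,2\Hc)$. Hence
\[
\|G_t-\pi^N\|_{\TV}=\int(1-g_t)^+d\pi^N\longrightarrow\erf\big(\sqrt\Hc/2\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
By Proposition \ref{prop:merge} we may replace $P_t$ by $G_t$. Any sequence of triples $(N,P_0,t)$ with $N\to\infty$ and $t\ge\eps\log N$ has a subsequence along which $\Hc_t$ converges in $[0,\infty]$. Parts (i) and (iii) of Lemma \ref{lem:static} conclude.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cutoff}]
Proposition \ref{prop:flow} gives $t_N=O(\log N)$ and $t_N\to\infty$, uniformly in $P_0$. For large $N$ we then have $\Hc_{t_N}=1$ by continuity. For fixed $s$ and large $N$, \eqref{eq:E} gives $\Hc_{t_N-s}\ge ce^{cs}$ and $\Hc_{t_N+s}\le Ce^{-cs}$. By parts (i) and (ii) of Lemma \ref{lem:static}, we can choose $s$ so that $\|G_t-\pi^N\|_{\TV}$ is at least $1-\eps/2$ at $t=t_N-s$ and at most $\eps/2$ at $t=t_N+s$. For large $N$ we also have $t_N-s\ge t_{\eps/2}$, and Proposition \ref{prop:merge} concludes.
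\end{proof}

\subsection{Proof of Theorem \ref{thm:mix}}

The function $d_N$ is non-increasing and Theorem \ref{thm:cutoff} is uniform in $P_0$. Hence $t^N_{\rm mix}(\eps)$ differs by a bounded amount from the supremum of $t_N$ over deterministic starting points in $\mathbb B_M^N$. This proves the first assertion. Every admissible $P_0$ is a mixture of such starting points, so convexity of the total variation also gives
\begin{equation}\label{eq:mixlow}
t^N_{\rm mix}(\eps)\ge t_N-C_\eps\qquad\text{for every admissible }P_0\text{ and large }N.
\end{equation}

\emph{Step 1: compactness, and $\kappa_0<\infty$.} Let $k_t$ be the transition density in the constant field $p_*$, and write $\check z:=(x,-v)$. Then $m_*(z)k_t(z,w)=m_*(w)k_t(\check w,\check z)$. For $0<t\le1$, \eqref{eq:DM} bounds the squared Hilbert--Schmidt norm of $e^{t\Lc_{p_*}}$ on $L^2(m_*)$ by
\[
\iint k_t(z,w)k_t(\check w,\check z)\,dz\,dw\le C_t\iint\exp\big(-c_t|w-e^{tA}z|^2-c_t|\check z-e^{tA}\check w|^2\big)dz\,dw .
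\]
The quadratic form in the exponent is definite, because $e^{tA}$ strictly decreases $\lambda|x|^2+|v|^2$ and the flip preserves it. So $e^{t\Tc_0}$ is Hilbert--Schmidt. Since $\Tc_1-\Tc_0$ is compact, $e^{t\Tc_1}$ is compact by Duhamel's formula.

The operator $e^{2t\Lc_{p_*}}$ is of trace class, with trace $\iint k_t(z,z')k_t(z',z)\,dz\,dz'$. Restrict this integral to $|x|\le1$, $|x'-x|\le t^{3/2}$ and $|v|,|v'|\le\sqrt t$. The lower bound in \eqref{eq:DM} shows that the trace is at least $ct^{-3n/2}$. If $\kappa_0$ were infinite, Lidskii's theorem would make the trace equal to $1$ for all $t$. Hence $\kappa_*\le\kappa_0<\infty$, and $r_*:=e^{-\kappa_*}>0$.

\emph{Step 2: linearization.} Let $\mathbf w_t:=(w^1_t,\dots,w^N_t)$, with norm $\|\mathbf w\|^2:=\frac1N\sum_i\|w^i\|_2^2$ and mean $\bar w:=\frac1N\sum_iw^i$. We have
\[
\partial_tw^i=\Tc_0w^i+\Big(\nabla_v-\frac v\tau\Big)\cdot J^i,\qquad J^i:=(1+w^i)\,D\Phi^*(p_t-p_*).
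\]
Any equation of this form obeys the energy estimate $\frac d{dt}\|w\|_2^2\le\|J\|_2^2/(2\gamma\tau)$. Since $|p_t-p_*|\le C(1\wedge\|\bar w_t\|_2)$, we get $\|\mathbf w_{t+s}\|\le C\|\mathbf w_t\|$ for $s\le1$.

The linearized system has $D\Phi^*R_*\int\Phi\,\bar w\,dm_*$ in place of $J^i$. The two expressions differ by at most $C\|\bar w\|_2(\|w^i\|_2+\|\bar w\|_2)$ in $L^2(m_*)$. Applying the energy estimate to the difference of the two solutions, and then Gronwall's lemma, gives
\begin{equation}\label{eq:linz}
\|\mathbf w_{t+1}-\mathbf A\mathbf w_t\|\le C\|\mathbf w_t\|^2 .
\end{equation}
Here $\mathbf A$ acts as $e^{\Tc_1}$ on the mean $\bar w$ and as $e^{\Tc_0}$ on each deviation $w^i-\bar w$. Below we use equivalent norms adapted to $\mathbf A$. They are built from one equivalent norm on $L^2_0(m_*)$ for the mean and one for the deviations, so the constants do not depend on $N$.

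\emph{Step 3: upper bound.} Given $r>r_*$, choose an adapted norm $|\cdot|$ in which $\mathbf A$ has norm at most $r$. By \eqref{eq:linz} and \eqref{eq:w}, $|\mathbf w_{k+1}|\le(r+C_re^{-ck})|\mathbf w_k|$ for $k\ge1$. Thus $\fE_k\le C_r\,r^{2k}$ for every admissible $P_0$.

\emph{Step 4: lower bound.} Let $\Pi$ be the spectral projection of $\mathbf A$ associated with the eigenvalues of modulus $r_*$. By compactness, there are $r_2<r_1<r_*$ and an adapted norm such that
\[
|\mathbf A\Pi\mathbf w|\ge r_1|\Pi\mathbf w|,\qquad |\mathbf A(I-\Pi)\mathbf w|\le r_2|(I-\Pi)\mathbf w| .
\]
By \eqref{eq:linz}, the cone $\mathcal C:=\{|(I-\Pi)\mathbf w|\le|\Pi\mathbf w|\}$ is invariant as long as $\|\mathbf w_k\|$ stays below a fixed small constant. In that case also $|\Pi\mathbf w_{k+1}|\ge r_2|\Pi\mathbf w_k|$; we may take $r_2>0$.

Choose $j$ with $\kappa_j=\kappa_*$, and a non-zero real function $\phi$ in the corresponding spectral subspace of $e^{\Tc_j}$. Let $\phi'\in L^2_0(m_*)$ be bounded and close to $\phi$. Let $m_0^i$ be the normalized restriction of $(1\pm\delta\phi')m_*$ to $\mathbb B_{M_0}$, with all signs positive if $j=1$ and with alternating signs if $j=0$. Take first $\delta$ small and then $M_0$ large. For all large $N$ we then have
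\[
m^i_0\le3m_*,\qquad \mathbf w_0\in\mathcal C,\qquad c\delta\le\|\mathbf w_0\|\le C\delta .
\]
Proposition \ref{prop:flow} gives $\|\mathbf w_k\|\le C\delta e^{-ck}$, with constants independent of $M_0$. So $\mathbf w_k$ stays in $\mathcal C$, and $|\Pi\mathbf w_k|\ge c\delta\,r_2^k$.

Inside the cone, \eqref{eq:linz} gives $\Pi\mathbf w_{k+1}=\mathbf A\Pi\mathbf w_k+O(e^{-ck})\|\Pi\mathbf w_k\|$. Given $r<r_*$, renorm the range of $\Pi$ so that $\mathbf A$ multiplies norms there by at least $(r+r_*)/2$. For $k$ large, the new norm of $\Pi\mathbf w_k$ is then multiplied by at least $r$ at each step. Therefore $\fE_k\ge c_r\,r^{2k}$ for all $k\ge1$. Comparing with \eqref{eq:E} shows that $r_*<1$, that is, $\kappa_*>0$.

Step 3 now yields $\limsup_Nt^N_{\rm mix}(\eps)/\log N\le1/(2\kappa_*)$. For $M\ge M_0$, the initial law of Step 4 is admissible, and \eqref{eq:mixlow} yields the matching lower bound. \qed

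\begin{thebibliography}{99}\small

\bibitem{AL} M.~Arnese and D.~Lacker. Sharp propagation of chaos for mean field Langevin dynamics, control, and games. Preprint arXiv:2603.10988, 2026.

\bibitem{BLY} J.~Barrera, B.~Lachaud and B.~Ycart. Cut-off for $n$-tuples of exponentially converging processes. \emph{Stochastic Process. Appl.}, 116, 2006.

\bibitem{BBD} R.~Bauerschmidt, T.~Bodineau and B.~Dagallier. A criterion on the free energy for log-Sobolev inequalities in mean-field particle systems. Preprint, 2025.

\bibitem{BB} G.~Ben Arous and M.~Brunaud. M\'ethode de Laplace: \'etude variationnelle des fluctuations de diffusions de type ``champ moyen''. \emph{Stochastics Stochastics Rep.}, 31, 1990.

\bibitem{BCL} J.~Boursier, D.~Chafa\"i and C.~Labb\'e. Universal cutoff for Dyson Ornstein Uhlenbeck process. \emph{Probab. Theory Related Fields}, 185, 2023.

\bibitem{BJW} D.~Bresch, P.-E.~Jabin and Z.~Wang. Mean field limit and quantitative estimates with singular attractive kernels. \emph{Duke Math. J.}, 172, 2023.

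\bibitem{CF} D.~Chafa\"i and M.~Fathi. On cutoff via rigidity for high dimensional curved diffusions. Preprint, 2024.

\bibitem{CLRW} F.~Chen, Y.~Lin, Z.~Ren and S.~Wang. Uniform-in-time propagation of chaos for kinetic mean field Langevin dynamics. \emph{Electron. J. Probab.}, 29, 2024.

\bibitem{CRW} F.~Chen, Z.~Ren and S.~Wang. Uniform-in-time propagation of chaos for mean field Langevin dynamics. Preprint arXiv:2212.03050, 2022.

\bibitem{CNZ} S.~Chewi, A.~Nitanda and M.~S.~Zhang. Uniform-in-$N$ log-Sobolev inequality for the mean-field Langevin dynamics with convex energy. Preprint, 2024.

\bibitem{DM} F.~Delarue and S.~Menozzi. Density estimates for a random noise propagating through a chain of differential equations. \emph{J. Funct. Anal.}, 259, 2010.

\bibitem{GM} A.~Guillin and P.~Monmarch\'e. Uniform long-time and propagation of chaos estimates for mean field kinetic particles in non-convex landscapes. \emph{J. Stat. Phys.}, 185, 2021.

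\bibitem{KRTY} A.~Kazeykina, Z.~Ren, X.~Tan and J.~Yang. Ergodicity of the underdamped mean-field Langevin dynamics. arXiv:2007.14660, 2020.

\bibitem{LLF} D.~Lacker and L.~Le Flem. Sharp uniform-in-time propagation of chaos. \emph{Probab. Theory Related Fields}, 187, 2023.

\bibitem{LRS} S.~Lee, M.~Ramil and I.~Seo. Asymptotic stability and cut-off phenomenon for the underdamped Langevin dynamics. Preprint, 2023.

\bibitem{LLP} D.~A.~Levin, M.~J.~Luczak and Y.~Peres. Glauber dynamics for the mean-field Ising model: cut-off, critical power law, and metastability. \emph{Probab. Theory Related Fields}, 146, 2010.

\bibitem{Lu} J.~Lu. A sharp hypocoercive entropy decay estimate for underdamped Langevin dynamics. Preprint arXiv:2605.01933, 2026.

\bibitem{LS} E.~Lubetzky and A.~Sly. Cutoff for the Ising model on the lattice. \emph{Invent. Math.}, 191, 2013.

\bibitem{M26a} P.~Monmarch\'e. Nesterov acceleration for the Wasserstein minimization of displacement-convex free energies. Preprint arXiv:2605.13186, 2026.

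\bibitem{M26b} P.~Monmarch\'e. Equivalence between $N$-particle log-Sobolev inequalities and non-linear {\L}ojasiewicz inequalities for a class of mean field systems. Preprint arXiv:2609.06574, 2026.

\bibitem{MR} P.~Monmarch\'e and J.~Reygner. Local convergence rates for Wasserstein gradient flows and McKean--Vlasov equations with multiple stationary solutions. Preprint, 2024.

\bibitem{Pinelis} I.~Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.}, 22, 1994.

\bibitem{RS} M.~Rosenzweig and S.~Serfaty. Modulated logarithmic Sobolev inequalities and generation of chaos. Preprint, 2023.

\bibitem{Salez} J.~Salez. Cutoff for non-negatively curved diffusion processes. Preprint, 2025.

\bibitem{Wang14} F.-Y.~Wang. Integration by parts formula and shift Harnack inequality for stochastic equations. \emph{Ann. Probab.}, 42, 2014.

\bibitem{Wang17} F.-Y.~Wang. Hypercontractivity and applications for stochastic Hamiltonian systems. \emph{J. Funct. Anal.}, 272, 2017.

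\bibitem{W24} S.~Wang. Uniform log-Sobolev inequalities for mean field particles with flat-convex energy. Preprint, 2024.

\bibitem{Wits} H.~S.~Witsenhausen. On sequences of pairs of dependent random variables. \emph{SIAM J. Appl. Math.}, 28, 1975.

\end{thebibliography}

\end{document}
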